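\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Weak Cayley tables]{Weak Cayley tables of hyperbolic and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi\colon\Gamma\to G$ be a map between groups such that $\varphi(xy)$ is conjugate to $\varphi(x)\varphi(y)$ for all $x,y\in\Gamma$. We prove that $\varphi$ is a homomorphism or an anti-homomorphism whenever $G$ is torsion-free and hyperbolic. The same holds for maps onto acylindrically hyperbolic groups without non-trivial finite normal subgroups, and for maps with Zariski dense image in an adjoint simple algebraic group. Consequently, all these groups are determined by their weak Cayley tables and have trivial weak Cayley table group.
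\end{abstract}

\maketitle

\section{Introduction}

The question of how much of a group can be read from its conjugacy classes goes back to the beginnings of character theory. Brauer~\cite{Br} asked what must be added to the character table in order to determine a finite group. The group determinant is enough~\cite{FS}, and so are the $1$-, $2$- and $3$-characters of Frobenius~\cite{HJ}. The $1$- and $2$-characters carry the same information as the \emph{weak Cayley table}, whose $(x,y)$ entry is the conjugacy class of $xy$ (see~\cite{JMS,J}). This table makes sense for every group.

Let $\Gamma$ and $G$ be groups, and write $\sim$ for conjugacy. A map $\varphi\colon\Gamma\to G$ is called a \emph{weak Cayley table map} if
\[
\varphi(xy)\sim\varphi(x)\varphi(y)\quad\forall x,y\in\Gamma.
\]
Two groups have the same weak Cayley table if there is a bijection between them which, together with its inverse, has this property. The bijections of this kind from $G$ to itself form the \emph{weak Cayley table group} $\mathcal W(G)$. Since $gh\sim hg$, it contains all automorphisms and anti-automorphisms, and it is called \emph{trivial} if it contains nothing else.

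The problem, taken up in~\cite{Hu,JMS}, is to decide which groups are determined by their weak Cayley table and which have trivial $\mathcal W(G)$. The prototype of a positive answer is the theorem of Scott~\cite{Sc}: if $\varphi(xy)\in\{\varphi(x)\varphi(y),\varphi(y)\varphi(x)\}$ for all $x,y$, then $\varphi$ is a homomorphism or an anti-homomorphism. Allowing arbitrary conjugates changes matters considerably. Non-isomorphic finite groups may have the same table~\cite{JMS}. In a group with two conjugacy classes, every permutation which fixes the identity and commutes with inversion belongs to $\mathcal W(G)$.

Positive results have so far been obtained one family at a time. Humphries~\cite{Hu} proved that $\mathcal W(G)$ is trivial for symmetric groups and for some free groups and free products. Humphries and Nguyen~\cite{HN1,HN2} treated alternating groups, finite Coxeter groups, groups $\mathrm{PSL}_2(q)$ and some sporadic groups. Humphries and Paulsen~\cite{HP} dealt with the wallpaper groups and some other crystallographic groups. These results concern bijections of a group onto itself. Here we solve the problem for torsion-free hyperbolic groups, for acylindrically hyperbolic groups without non-trivial finite normal subgroups, and for Zariski dense subgroups of adjoint simple algebraic groups. In each case the domain $\Gamma$ is arbitrary.

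Section~2 contains the geometric core of the paper. We consider maps into the isometry group of a Gromov hyperbolic space which preserve inverses and respect the translation length of products up to a bounded error. We show that such a map induces a homomorphism or an anti-homomorphism on the limit set, unless its length function is subadditive up to a constant. The proof attaches a pair of points of the space to each pair of elements of $\Gamma$. Changing one of the two elements turns out to move only one of the two points, and always the same one. Related rigidity theorems are known for quasihomomorphisms~\cite{FK,DFHM}. There the elements $\varphi(xy)^{-1}\varphi(x)\varphi(y)$ are assumed to lie in a bounded set, whereas we assume no bound on them.

In Section~3 we prove that every weak Cayley table map onto an acylindrically hyperbolic group without non-trivial finite normal subgroups is a homomorphism or an anti-homomorphism. It follows that $\mathcal W(G)$ is trivial for every free product of two non-trivial groups. We then show that, for torsion-free hyperbolic targets, the conclusion holds for every weak Cayley table map, with no assumption on its image.

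Section~4 deals with maps whose image is Zariski dense in an adjoint simple algebraic group, in any characteristic. This covers, for instance, $\mathrm{PSL}_n(\mathbb Z)$ and $\mathrm{PSL}_n(F)$ for every infinite field $F$. We close by observing that the triviality of $\mathcal W(G)$ for all non-abelian finite simple groups follows from a theorem of Liebeck, Praeger and Saxl.

\section{Translation lengths of products}

Throughout, $(X,d)$ is a geodesic metric space, not necessarily proper, which is $\delta$-hyperbolic for some $\delta>0$. Thus the Gromov product $(u|v)_p=\frac12\bigl(d(p,u)+d(p,v)-d(u,v)\bigr)$ satisfies
\[
(u|w)_p\ge\min\{(u|v)_p,(v|w)_p\}-\delta\quad\forall p,u,v,w\in X.
\]
Equivalently, the \emph{four-point condition} holds: the two largest of the numbers
\[
d(p,u)+d(v,w),\quad d(p,v)+d(u,w),\quad d(p,w)+d(u,v)
\]
differ by at most $2\delta$. We write $O(\delta)$ for a quantity bounded in modulus by an absolute multiple of $\delta$. The \emph{translation length} of $g\in\Isom(X)$ is $\ell(g)=\lim_n d(p,g^np)/n$. It is invariant under conjugation and inversion, and $\ell(g)\le d(p,gp)$ for each $p\in X$.

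We need three standard facts. First, if $r\ge0$ and the points $p_0,\dots,p_n$ satisfy $(p_{i-1}|p_{i+1})_{p_i}\le r$ and $d(p_{i-1},p_i)>2r+2\delta$ for all relevant $i$, then induction gives $(p_0|p_{i+1})_{p_i}\le r+\delta$. Hence
\begin{equation}\label{chain}
d(p_0,p_n)\ge\sum_{i=1}^n d(p_{i-1},p_i)-2(n-1)(r+\delta).
\end{equation}
Taking $p_i=g^ip$, we obtain
\begin{equation}\label{square}
\ell(g)\ge d(p,gp)-2(gp|g^{-1}p)_p-2\delta=d(p,g^2p)-d(p,gp)-2\delta.
\end{equation}
Secondly, each $g\in\Isom(X)$ has a non-empty $O(\delta)$-quasiconvex set $A_g=A_{g^{-1}}$ of points of almost minimal displacement, and
\begin{equation}\label{axis}
d(p,gp)=\ell(g)+2d(p,A_g)+O(\delta)\quad\forall p\in X
\end{equation}
(see~\cite[Chapter~10]{CDP} and~\cite[Section~2]{Co}). Thirdly, let $H\le\Isom(X)$, and let $\Lambda(H)\subseteq\partial X$ be its limit set. Then every closed $H$-invariant subset of $\partial X$ with at least two points contains $\Lambda(H)$ (see~\cite[Section~7.4]{DSU}).

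The first lemma is the coarse form of a well-known formula for trees~\cite{CM}; compare~\cite{BF}.

\begin{lemma}\label{product}
Let $g,h\in\Isom(X)$. Then
\[
2d(A_g,A_h)=\max\{\ell(gh)-\ell(g)-\ell(h),0\}+O(\delta).
\]
\end{lemma}

\begin{proof}
Write $D=d(A_g,A_h)$. Since $\ell(gh)\le d(p,gp)+d(p,hp)$ for each $p$, formula~\eqref{axis} gives $\ell(gh)\le\ell(g)+\ell(h)+2D+O(\delta)$. It remains to prove the reverse inequality when $D$ exceeds a large absolute multiple of $\delta$.

Take $u\in A_g$ and $v\in A_h$ with $d(u,v)\le D+\delta$, and let $m$ be the midpoint of a geodesic $[u,v]$. Then $d(m,A_g)=D/2+O(\delta)$, so that
\[
d(m,g^{\pm1}m)=\ell(g)+D+O(\delta),\qquad d(u,g^{\pm1}m)\le\ell(g)+D/2+O(\delta).
\]
Hence $(g^{\pm1}m|u)_m\ge D/2-O(\delta)$, and likewise $(h^{\pm1}m|v)_m\ge D/2-O(\delta)$. Since $(u|v)_m=0$, hyperbolicity gives $(g^{\pm1}m|h^{\pm1}m)_m\le2\delta$ for all choices of signs. Applying~\eqref{chain} to $m,gm,ghm,ghgm,\dots$, we get $\ell(gh)\ge\ell(g)+\ell(h)+2D-O(\delta)$.
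\end{proof}

We say that a finite set $T\subseteq\Isom(X)$ is \emph{$R$-centred at} $(p,q)\in X\times X$ if
\begin{itemize}
\item $d(tp,q)\le R$ for each $t\in T$, and
\item for all $u,v\in X$ there exists $t\in T$ with $(tu|v)_q\le R$.
\end{itemize}
This property can be guaranteed by translation lengths alone.

\begin{lemma}\label{centre}
There is an absolute constant $\kappa>0$ with the following property. For each $M>0$ there exists $R=R(M,\delta)$ such that, if $t_0,t_1,t_2\in\Isom(X)$ satisfy
\[
\ell(t_0^{-1}t_1)+\ell(t_0^{-1}t_2)+\kappa\delta<\ell(t_1^{-1}t_2)\le M,
\]
then $\{t_0,t_1,t_2\}$ is $R$-centred at some point of $X\times X$.
\end{lemma}

\begin{proof}
If $T$ is $R$-centred at $(p,q)$, then $gT$ is $R$-centred at $(p,gq)$. We may thus assume that $t_0=1$. Lemma~\ref{product} and~\eqref{axis} give $r=r(M,\delta)$ and $p\in X$ such that $d(p,t_ip)\le r$ for $i=1,2$. We take $q=p$, and we choose $R$ so that $R-r$ is a large absolute multiple of $\delta$.

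Suppose that $u,v\in X$ satisfy $(t_iu|v)_p>R$ for $i=0,1,2$. Then $d(p,u)>R$. Let $m$ be the point of a geodesic $[p,u]$ at distance $R/2$ from $p$. For $i=1,2$ we have $(t_iu|u)_p>R-\delta$, whence $d(u,t_iu)\le2d(p,u)+r-2R+2\delta$. By~\eqref{axis}, there are $a_i,b_i\in A_{t_i}$ with
\[
d(p,a_i)\le r/2+O(\delta),\qquad d(u,b_i)\le d(p,u)+r/2-R+O(\delta).
\]
Therefore $m$ is at distance at least $(R-r)/2-O(\delta)$ from both $[p,a_i]$ and $[u,b_i]$. Geodesic quadrilaterals are $O(\delta)$-thin, so $m$ is within $O(\delta)$ of $[a_i,b_i]$, and hence of $A_{t_i}$. It follows that
\[
\ell(t_1^{-1}t_2)\le d(m,t_1m)+d(m,t_2m)\le\ell(t_1)+\ell(t_2)+O(\delta).
\]
This contradicts the hypothesis if $\kappa$ is large enough.
\end{proof}

The idea of recovering the displacement of an element from the translation lengths of finitely many of its translates, used in the next lemma, is familiar from~\cite{AMS,DGLM}.

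\begin{lemma}\label{measure}
Let $T$ be $R$-centred at $(p,q)$. Then, up to additive errors bounded in terms of $R$ and $\delta$,
\begin{align}
\max_{t\in T}d(tu,v)&=d(u,p)+d(v,q)\quad\forall u,v\in X,\label{m1}\\
\max_{t\in T}\ell(t^{-1}g)&=d(gp,q)\quad\forall g\in\Isom(X).\label{m2}
\end{align}
\end{lemma}

\begin{proof}
We have $d(tu,v)=d(tu,q)+d(v,q)-2(tu|v)_q$ and $|d(tu,q)-d(u,p)|\le R$, which gives~\eqref{m1}.

Put $h=t^{-1}g$. Then $d(p,hp)$ differs from $d(gp,q)$ by at most $R$, and this gives the upper bound in~\eqref{m2}. Moreover,
\[
(h^{-1}p|hp)_p=(tg^{-1}tp|gp)_{tp}\le(tg^{-1}q|gp)_q+2R.
\]
For a suitable $t\in T$ this is at most $3R$, and~\eqref{square} gives the lower bound.
\end{proof}

From now on, $e$ denotes the identity of $\Gamma$.

\begin{theorem}\label{main}
Let $\Gamma$ be a group, and let $\varphi\colon\Gamma\to\Isom(X)$ be a map with $\varphi(e)=1$ and $\varphi(x^{-1})=\varphi(x)^{-1}$ for each $x\in\Gamma$. Write $L=\ell\circ\varphi$, and suppose that there is $C\ge0$ such that
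\[
\bigl|\ell(\varphi(x)\varphi(y))-L(xy)\bigr|\le C\quad\forall x,y\in\Gamma.
\]
Let $H$ be the group generated by $\varphi(\Gamma)$. Then one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\sup_{x,y}\bigl(L(xy)-L(x)-L(y)\bigr)<\infty$;
\item[\rm(ii)] $x\mapsto\varphi(x)|_{\Lambda(H)}$ is a homomorphism, and there is a map $\alpha\colon\Gamma\to X$ with $\sup_{x,y}d(\varphi(x)\alpha(y),\alpha(xy))<\infty$;
\item[\rm(iii)] $x\mapsto\varphi(x)|_{\Lambda(H)}$ is an anti-homomorphism, and there is a map $\alpha\colon\Gamma\to X$ with $\sup_{x,y}d(\varphi(x)^{-1}\alpha(y),\alpha(xy))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (i) fails. In particular, $L$ is unbounded. Since $\ell(gh)=\ell(hg)$, the values of $L$ at conjugate elements differ by at most $2C$.

Choose $s_1,s_2\in\Gamma$ with
\[
L(s_1^{-1}s_2)>L(s_1)+L(s_2)+\kappa\delta+9C,
\]
and put $S=\{e,s_1,s_2\}$. For all $a,b\in\Gamma$ and $s,s'\in S$,
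\[
\bigl|\ell\bigl(\varphi(asb^{-1})^{-1}\varphi(as'b^{-1})\bigr)-L(s^{-1}s')\bigr|\le3C.
\]
By Lemma~\ref{centre}, there is $R$, independent of $a$ and $b$, such that $\varphi(aSb^{-1})$ is $R$-centred at some point
\[
z(a,b)=(p(a,b),q(a,b))\in X\times X.
\]
We fix these points, and we give $X\times X$ the metric $D((p,q),(p',q'))=d(p,p')+d(q,q')$. In the rest of the proof, $\approx$ and $\lesssim$ denote equality and inequality up to an additive constant. This constant may depend on the choices made so far, but not on the variable elements of $\Gamma$ in the formula.

We begin by computing the distances between the centres. Define
\[
N(x)=\max_{s\in S}L(s^{-1}x)\quad\forall x\in\Gamma,
\]
so that $L\le N$. Formula~\eqref{m2} gives
\begin{equation}\label{f1}
d\bigl(\varphi(y)p(a,b),q(a,b)\bigr)\approx\max_{s\in S}L(bs^{-1}a^{-1}y)\approx N(a^{-1}yb).
\end{equation}
Put $o=p(e,e)$. Since $d(o,q(e,e))\le R$, we have
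\[
N(y)\approx d(\varphi(y)o,o)\approx N(y^{-1}).
\]
Applying~\eqref{f1} to the finitely many pairs $(e,s)$ and $(s^{-1},e)$ with $s\in S$, we also get $N(ys)\approx N(y)\approx N(sy)$.

Next, \eqref{m1} for the set $\varphi(a'Sb'^{-1})$, together with~\eqref{f1}, yields
\[
D\bigl(z(a,b),z(a',b')\bigr)\approx\max_{s\in S}N(a^{-1}a'sb'^{-1}b).
\]
In particular,
\begin{equation}\label{f2}
D\bigl(z(a,b),z(ax,b)\bigr)\approx N(x)\approx D\bigl(z(a,b),z(a,bx)\bigr),
\end{equation}
and the triangle inequality gives
\begin{equation}\label{f3}
N(xy)\lesssim N(x)+N(y).
\end{equation}
Since $\varphi$ preserves inverses, \eqref{m1} for the set $\varphi(bSa^{-1})$ shows that
\begin{equation}\label{f4}
\begin{split}
d\bigl(q(a,b),p(b,a)\bigr)&+d\bigl(p(a,b),q(b,a)\bigr)\\
&\approx\max_{s\in S}d\bigl(q(a,b),\varphi(as^{-1}b^{-1})p(a,b)\bigr)\\
&\approx\max_{s\in S}N(s^{-1})\approx0.
\end{split}
\end{equation}

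Our main task is to show that the function
\[
\mu(a,b,x)=\min\bigl\{d(p(a,b),p(ax,b)),\,d(q(a,b),q(ax,b))\bigr\}
\]
is bounded. We first claim that there is a constant $M_0$ such that
\begin{equation}\label{reduced}
\mu(a,b,x)>M_0\ \implies\ L(x)\approx N(x).
\end{equation}
Write $(p,q)=z(a,b)$ and $(p',q')=z(ax,b)$, and put
\[
g=\varphi(ab^{-1}),\qquad g'=\varphi(axb^{-1}),\qquad h=g^{-1}g'.
\]
Then $d(gp,q)\le R$, $d(g'p',q')\le R$ and $\ell(h)\approx L(x)$. From~\eqref{f1} we obtain
\begin{gather*}
d(p,hp')\approx d(q,q'),\qquad d(p,hp)\approx d(q,g'p)\approx N(x),\\
d(p',hp')\approx d(gp',q')\approx N(x^{-1})\approx N(x).
\end{gather*}
Also $N(x)\approx d(p,p')+d(q,q')$ by~\eqref{f2}. Hence $(p'|hp')_p\approx0$ and $(p|hp)_{hp'}\approx0$. If $M_0$ is large enough, then~\eqref{chain} applies to
\[
p',\ p,\ hp',\ hp,\ h^2p',\ h^2p,\ \dots
\]
and gives $N(x)\lesssim\ell(h)$. This proves~\eqref{reduced}.

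Suppose now that $\mu$ is unbounded, and let $y\in\Gamma$. We shall prove that $N(y)\lesssim L(y)$, with a constant independent of $y$. Put $F=\{y^k:|k|\le2\}$. Choose $a,b,x$ so that $\mu(a,b,x)$, and hence $N(x)$, is sufficiently large. How large it must be depends on $y$, but the additive errors below do not.

Let $w,w'\in F$. By~\eqref{f2}, the distances from $z(aw,b)$ to $z(a,b)$ and from $z(axw',b)$ to $z(ax,b)$ are bounded in terms of $y$. We may therefore assume that $\mu(aw,b,w^{-1}xw')>M_0$. Writing $\chi(v)=L(xv)-L(x)$ for $v\in\Gamma$, we deduce from~\eqref{reduced} that
\begin{equation}\label{chi}
N(w^{-1}xw')\approx N(x)+\chi(w'w^{-1})\quad\forall w,w'\in F.
\end{equation}
Consider the four points $z(a,b)$, $z(aw,b)$, $z(ax,b)$, $z(axw',b)$. In each of the two coordinates, the sum which pairs the first two points and the last two is the smallest of the three sums in the four-point condition. The other two sums thus differ by at most $2\delta$. Adding over both coordinates and using~\eqref{f2}, we get
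\[
N(w^{-1}xw')+N(x)\approx N(w^{-1}x)+N(xw').
\]
By~\eqref{chi}, this says that $\chi(w'w^{-1})\approx\chi(w')+\chi(w^{-1})$. Together with~\eqref{f3} and~\eqref{chi}, it gives
\begin{equation}\label{double}
2\chi(y^{\pm1})\approx\chi(y^{\pm2})\approx N(xy^{\pm2})-N(x)\lesssim N(y^2).
\end{equation}

Now put $(p,q)=z(e,y)$, $\xi=\varphi(x)^{-1}o$ and $\eta=\varphi(x)o$. The points $p,q$ do not depend on $x$, whereas $d(o,\eta)\approx N(x)$ is large. The four-point condition for $o,q,\varphi(x)o,\varphi(x)p$, followed by~\eqref{f1} and~\eqref{chi}, therefore gives
\[
d(p,\xi)+d(q,\eta)\approx d(o,\eta)+d(\varphi(x)p,q)\approx N(x)+N(xy)\approx2N(x)+\chi(y).
\]
Since $d(\varphi(x)q,p)=d(\varphi(x^{-1})p,q)\approx N(y^{-1}x)$, we obtain in the same way
\[
d(q,\xi)+d(p,\eta)\approx2N(x)+\chi(y^{-1}).
\]
On the other hand, $d(\xi,\eta)\ge2L(x)\approx2N(x)$, and $d(p,q)\approx N(y)$ by~\eqref{f1}. The four-point condition for $p,q,\xi,\eta$ now yields
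\[
N(y)\lesssim\max\{\chi(y),\chi(y^{-1})\}.
\]
By~\eqref{double}, we conclude that $2N(y)\lesssim N(y^2)$.

Finally, let $g=\varphi(y^{-1})$. Then $d(gp,q)\le R$, so that $d(p,gp)\approx N(y)$ and $d(p,g^2p)\approx d(\varphi(y)p,q)\approx N(y^2)$. From~\eqref{square} we get
\[
N(y)\lesssim N(y^2)-N(y)\lesssim\ell(g)=L(y).
\]
Thus $L\approx N$ on all of $\Gamma$, and~\eqref{f3} implies (i). This contradiction shows that $\mu$ is bounded, say by $M_1$.

For $b\in\Gamma$, consider the row $Z_b=\{z(a,b):a\in\Gamma\}$. Any two of its points are $M_1$-close in at least one coordinate. Suppose that $(p_1,q_1),(p_2,q_2)\in Z_b$ satisfy $d(q_1,q_2)>2M_1$. Then $d(p_1,p_2)\le M_1$. Each $(p,q)\in Z_b$ has $d(q,q_i)>M_1$ for some $i$, and so $d(p,p_1)\le2M_1$. Consequently, one of the two projections of $Z_b$ has diameter at most $4M_1$. By~\eqref{f2}, the rows are unbounded, and any two of them are at finite Hausdorff distance. The bounded projection is therefore the same for all rows.

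Suppose that it is the first one, and put $\alpha(b)=p(b,b)$. Then $p(a,b)$ is uniformly close to $\alpha(b)$, and~\eqref{f4} shows that $q(a,b)$ is uniformly close to $\alpha(a)$. Since $d(\varphi(ab^{-1})p(a,b),q(a,b))\le R$, there is a constant $K$ with
\begin{equation}\label{equiv}
d\bigl(\varphi(x)\alpha(b),\alpha(xb)\bigr)\le K\quad\forall x,b\in\Gamma.
\end{equation}
Let $\Lambda$ be the set of accumulation points of $\alpha(\Gamma)$ in $\partial X$. It is closed, and it is $H$-invariant by~\eqref{equiv}. Moreover, $d(\varphi(x)\varphi(y)\alpha(b),\varphi(xy)\alpha(b))\le3K$ for all $b$, so that $\varphi(x)\varphi(y)$ and $\varphi(xy)$ agree on $\Lambda$.

Take $x$ with $L(x)>K$, and put $g=\varphi(x)$. By~\eqref{equiv}, $d(g^n\alpha(e),\alpha(x^n))\le|n|K$ for each $n\in\mathbb Z$. Hence
\[
\bigl(g^n\alpha(e)\big|\alpha(x^n)\bigr)_{\alpha(e)}\ge|n|(L(x)-K).
\]
It follows that both fixed points of the loxodromic isometry $g$ belong to $\Lambda$. Therefore $\Lambda(H)\subseteq\Lambda$, and (ii) holds.

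If the bounded projection is the second one, put $\alpha(b)=q(b,b)$. Then $q(a,b)$ is uniformly close to $\alpha(b)$, and $p(a,b)$ is uniformly close to $\alpha(a)$. Thus~\eqref{equiv} holds with $\varphi(x)^{-1}$ in place of $\varphi(x)$. The preceding argument, applied to $x\mapsto\varphi(x)^{-1}$, gives (iii).
\end{proof}

Alternative (i) cannot be omitted, even when $C=0$. Let the free group on $a,b$ act on its Cayley tree, and define $\varphi$ on $\mathbb Z$ by $\varphi(0)=1$ and $\varphi(\pm n)=(ab^{n-1})^{\pm1}$ for $n\ge1$. Then $\ell(\varphi(m)\varphi(n))=|m+n|$ for all $m,n\in\mathbb Z$, but $\varphi(2)$ and $\varphi(1)^2$ act differently on the boundary.

\section{Weak Cayley tables of negatively curved groups}

We first recall some elementary properties of a weak Cayley table map $\varphi\colon\Gamma\to G$ (compare~\cite{JMS}). If $\varphi(x)=1$ for some $x$, then $\varphi(e)=\varphi(e)\varphi(x)\sim\varphi(x)$, and so $\varphi(e)=1$. Whenever $\varphi(e)=1$, we have
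\begin{equation}\label{basic}
\varphi(x^{-1})=\varphi(x)^{-1},\qquad\varphi(xy)\sim\varphi(yx),\qquad\varphi(x)^{-1}\varphi(y)\sim\varphi(x^{-1}y).
\end{equation}
In that case $\varphi^{-1}(1)$ is a normal subgroup whose cosets are the non-empty fibres of $\varphi$. Thus $\varphi$ induces an injective weak Cayley table map on the quotient.

An isometric action on $X$ is of \emph{general type} if the group contains two loxodromic elements with no common fixed point in $\partial X$.

\begin{lemma}\label{defect}
Suppose that $G$ has an action of general type on $X$. Then
\[
\sup_{g,h\in G}\bigl(\ell(gh)-\ell(g)-\ell(h)\bigr)=\infty.
\]
\end{lemma}

\begin{proof}
Let $g,h$ be loxodromic with no common fixed point, and let $o\in X$. There is $r$ such that $(g^mo|h^no)_o\le r$ for all $m,n\in\mathbb Z$. For large $n$, inequality~\eqref{chain} gives
\[
\ell(g^n\cdot h^ng^nh^{-n})\ge2n\ell(g)+2n\ell(h)-8(r+\delta),
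\]
whereas $\ell(g^n)+\ell(h^ng^nh^{-n})=2n\ell(g)$.
\end{proof}

\begin{theorem}\label{onto}
Let $G$ be a group with an action of general type on a geodesic hyperbolic space, and suppose that $G$ acts faithfully on its limit set. Then every weak Cayley table map from a group onto $G$ is a homomorphism or an anti-homomorphism. In particular, $G$ is determined by its weak Cayley table and $\mathcal W(G)$ is trivial.

This applies to every acylindrically hyperbolic group without non-trivial finite normal subgroups.
\end{theorem}

\begin{proof}
By~\eqref{basic}, the map satisfies the hypotheses of Theorem~\ref{main} with $C=0$ and $H=G$. Lemma~\ref{defect} excludes alternative (i), and faithfulness gives the conclusion.

An acylindrically hyperbolic group has an acylindrical action of general type on a geodesic hyperbolic space~\cite[Theorem~1.1]{Os}. For such an action, the stabiliser of the pair of fixed points of a loxodromic element is virtually cyclic~\cite[Section~6.1]{DGO}. The kernel of the action on the limit set lies in the stabilisers of two disjoint such pairs. It is therefore a finite normal subgroup.
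\end{proof}

The condition on finite normal subgroups cannot be dropped, as the map $(g,k)\mapsto(g,k^{-1})$ on $F_2\times S_3$ shows. Theorem~\ref{onto} covers the mapping class groups of closed orientable surfaces of genus at least $3$ and the groups $\mathrm{Out}(F_n)$ with $n\ge3$. It also covers every free product of two non-trivial groups other than $C_2*C_2$. The group $\mathcal W(C_2*C_2)$ is trivial by~\cite[Theorem~1.2]{HP}.

We now turn to maps with arbitrary image. Let $G$ be a torsion-free hyperbolic group, acting on its Cayley graph $X$ with respect to a finite generating set, and write $|g|=d(1,g)$. We use the following standard properties (see~\cite{CDP}).
\begin{itemize}
\item Each $g\ne1$ has $\ell(g)>0$ and fixes exactly two points $g^+,g^-$ of $\partial X$. In particular, a non-abelian subgroup of $G$ acts faithfully on its limit set.
\item The centraliser $E(g)$ of $g\ne1$ is infinite cyclic and malnormal, and it is the stabiliser of each of $g^+$ and $g^-$.
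\item For $g\ne1$, the set $A_g$ is at uniformly bounded Hausdorff distance from any geodesic line joining $g^-$ to $g^+$.
\end{itemize}
The last property and~\eqref{axis} give a constant $K_0$ such that
\begin{equation}\label{roots}
|h|-\ell(h)\le|g|-\ell(g)+K_0\quad\forall g\ne1,\ \forall h\in E(g).
\end{equation}
Variants of the following lemma are well known (see~\cite{MO}), and we include a proof of the form that we need.

\begin{lemma}\label{power}
Let $G$ be a torsion-free hyperbolic group, let $c\ne1$, and let $w\in G\setminus E(c)$. Then $c^nw$ is a proper power for only finitely many $n\ge1$.
\end{lemma}

\begin{proof}
Put $h_n=c^nw$. Then $h_n\to c^+$ and $h_n^{-1}\to w^{-1}c^-$. These limits are distinct, for otherwise $w^{-1}cw\in E(c)$, and then $w\in E(c)$. Thus $(h_n|h_n^{-1})_1$ is bounded, and so is $|h_n|-\ell(h_n)$, by~\eqref{square}.

Suppose that $h_n=r_n^{k_n}$ with $k_n\ge2$ for infinitely many $n$, and restrict attention to large $n$ of this kind. Put $s_n=r_n^{\lfloor k_n/2\rfloor}$ and $s_n'=s_n^{-1}h_n$. Then $h_n=s_ns_n'=s_n's_n$. The lengths $\ell(s_n)$ and $\ell(s_n')$ add up to $\ell(h_n)$, and each is at least $\ell(h_n)/3$, which tends to infinity. By~\eqref{roots}, $|s_n|+|s_n'|-|h_n|$ is bounded. Hence $s_n$ and $s_n'$ lie at bounded distance from a geodesic $[1,h_n]$, and so from $\{c^i:0\le i\le n\}$. In particular, $s_n'\to c^+$.

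After passing to a subsequence, we can write $s_n=c^{i_n}t$ with $0\le i_n\le n$ and $t$ fixed. Then $s_n'=t^{-1}c^{n-i_n}w$ and $n-i_n\to\infty$, so that $s_n'\to t^{-1}c^+$. It follows that $t\in E(c)$, and hence $s_n\in E(c)\setminus\{1\}$. Since $h_n$ commutes with $s_n$, we get $h_n\in E(c)$. This contradicts $w\notin E(c)$.
\end{proof}

\begin{theorem}\label{hyp}
Let $\Gamma$ be a group, let $G$ be a torsion-free hyperbolic group, and let $\varphi\colon\Gamma\to G$ be a weak Cayley table map. Then $\varphi$ is a homomorphism or an anti-homomorphism.
\end{theorem}

\begin{proof}
Since $\varphi(e)\sim\varphi(e)^2$, we have $\ell(\varphi(e))=0$, and so $\varphi(e)=1$. Passing to a quotient of $\Gamma$, we may assume that $\varphi$ is injective. Put $Y=\varphi(\Gamma)$. We may also assume that $Y\ne\{1\}$.

If the elements of $Y$ commute, then $Y\subseteq E(c)$ for some $c\ne1$. By malnormality, two elements of $E(c)$ which are conjugate in $G$ are equal. Hence $\varphi$ is a homomorphism.

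Suppose from now on that $Y$ contains non-commuting elements $g_1,g_2$. The group generated by $Y$ acts faithfully on its limit set, so it suffices to exclude alternative (i) of Theorem~\ref{main}. Assume that (i) holds. We first show that
\begin{equation}\label{near}
\sup_{g\in Y}\bigl(|g|-\ell(g)\bigr)<\infty.
\end{equation}
By Lemma~\ref{product}, the distances $d(A_g,A_h)$ with $g,h\in Y$ are bounded. Let $g\in Y$. For each two of the sets $A_{g_1},A_{g_2},A_g$, choose a point uniformly close to both, and form a geodesic triangle on these three points. By quasiconvexity, each of the three sets has a side of the triangle in a uniform neighbourhood of it. Since the triangle is thin, there is $p\in G$ whose distances to the three sets are bounded independently of $g$.

By~\eqref{axis}, the pair $(p^{-1}g_1p,p^{-1}g_2p)$ lies in a fixed finite set. This pair determines $p$, because $E(g_1)\cap E(g_2)=\{1\}$. Thus $p$ lies in a fixed finite set, and~\eqref{axis} gives~\eqref{near}.

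It follows from~\eqref{near} that $Y$ meets each conjugacy class of $G$ in a finite set. Since $\varphi$ is injective and preserves conjugacy, all conjugacy classes of $\Gamma$ are finite. Moreover,
\[
\varphi(x^n)\sim\varphi(x)^n\quad\forall x\in\Gamma,\ \forall n\in\{1,2,4,8,\dots\}.
\]
For $x\ne e$ these elements have distinct translation lengths, so $\Gamma$ is torsion-free. A torsion-free group with finite conjugacy classes is abelian, by a theorem of B.~H.~Neumann~\cite{N}. Hence $\Gamma$ is abelian.

Fix $x\ne e$. For each power $n$ of $2$, write $\varphi(x^n)=c_n^n$ with $c_n\sim\varphi(x)$. By~\eqref{roots} and~\eqref{near}, the elements $c_n$ lie in a finite set. We can thus find $c,c'\ne1$ and an infinite set $I$ of powers of $2$ such that $c_n=c$ and $c_{2n}=c'$ for all $n\in I$.

Let $y\in\Gamma$. Since $\Gamma$ is abelian,
\[
\bigl(c^n\varphi(y)\bigr)^2\sim\varphi(x^ny)^2\sim\varphi(x^{2n}y^2)\sim c'^{\,2n}\varphi(y^2)\quad\forall n\in I.
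\]
The last element is a square for infinitely many $n$, and Lemma~\ref{power} gives $\varphi(y^2)\in E(c')$. Let $v$ generate $E(c')$. Then $(c^n\varphi(y))^2\sim v^{m_n}$, where $|m_n|\to\infty$ along $I$. Every square root of a non-trivial element of $E(c')$ belongs to $E(c')$. Therefore $c^n\varphi(y)\sim v^{m_n/2}$ is a proper power for all large $n\in I$. A second application of Lemma~\ref{power} gives $\varphi(y)\in E(c)$.

We have shown that $Y\subseteq E(c)$, which contradicts the choice of $g_1$ and $g_2$.
\end{proof}

Theorem~\ref{hyp} extends to all fully residually torsion-free hyperbolic groups, such as limit groups and free groups of arbitrary rank. Indeed, if $\varphi$ is neither a homomorphism nor an anti-homomorphism, then two non-trivial elements of $G$ witness this. Both survive under some homomorphism to a torsion-free hyperbolic group, and composing $\varphi$ with it contradicts the theorem.

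Theorem~\ref{main} also applies when only lengths are preserved. For a closed negatively curved manifold $M$, let $\ell_M(x)$ be the length of the closed geodesic representing $x\in\pi_1(M)$, with $\ell_M(e)=0$.

\begin{theorem}
Let $M$ and $M'$ be closed connected negatively curved Riemannian manifolds of dimension at least $2$, and let $\varphi\colon\pi_1(M)\to\pi_1(M')$ be a map such that
\[
\ell_{M'}(\varphi(x)\varphi(y))=\ell_M(xy)\quad\forall x,y\in\pi_1(M).
\]
Then $\varphi$ is an injective homomorphism or anti-homomorphism.
\end{theorem}

\begin{proof}
Only the identity has length zero. Hence $\varphi(e)=1$, the map $\varphi$ preserves inverses and is injective, and $\ell_{M'}\circ\varphi=\ell_M$. Theorem~\ref{main} applies to the universal cover of $M'$, and Lemma~\ref{defect} for $\pi_1(M)$ excludes (i). Since $\ell_{M'}$ is subadditive on cyclic subgroups, the group generated by the image is not cyclic. It therefore acts faithfully on its limit set.
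\end{proof}

\section{Weak Cayley tables of linear groups}

Let $k$ be an algebraically closed field, and let $G$ be a connected simple algebraic group of adjoint type over $k$, identified with its group of $k$-points. Then $G$ is simple as an abstract group. Replacing $G$ by its image under a non-trivial irreducible rational representation, we regard it as a closed irreducible subgroup of $\mathrm{SL}(V)$. By Burnside's theorem, every Zariski dense subset of $G$ spans $\End(V)$.

Let $\mathcal M$ be the closed subgroup of $\mathrm{GL}(\End(V))$ consisting of the maps $T$ such that $T(G)=G$ and
\begin{equation}\label{det}
\det(Tg-\tau Th)=\det(g-\tau h)\quad\forall g,h\in G,\ \forall\tau\in k.
\end{equation}
It contains the connected group $\mathcal B$ of maps $A\mapsto aAb^{-1}$ with $a,b\in G$. The next proof detects rank from the degree of a determinant, as in the classical description of determinant preservers due to Frobenius.

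\begin{lemma}\label{index}
The group $\mathcal B$ has finite index in $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Zariski closure of $k^\times G$ in $\End(V)$. It is an irreducible algebraic monoid with reductive unit group $k^\times G$. By a theorem of Putcha and Renner~\cite[Chapter~4]{R}, each element of such a monoid is the product of a unit and an idempotent. Consequently,
\[
\operatorname{rank}A=\max_{g\in G}\deg_\tau\det(g-\tau A)\quad\forall A\in\mathcal C.
\]
Indeed, the degree never exceeds the rank, and equality holds when $g^{-1}A$ is a non-zero scalar times an idempotent. Each $T\in\mathcal M$ preserves $\mathcal C$, and~\eqref{det} extends by density to all $h\in\mathcal C$. Hence $T$ preserves the rank of the elements of $\mathcal C$.

Identify $\End(V)$ with $V\otimes V^*$. Let $v_0\otimes f_0$ be the projection onto the highest weight line along the other weight spaces. It belongs to $\mathcal C$, being a limit of scalar multiples of a regular dominant cocharacter. The orbits $P=G[v_0]\subseteq\mathbb P(V)$ and $Q=G[f_0]\subseteq\mathbb P(V^*)$ are irreducible projective varieties, and they span $V$ and $V^*$. Since $v\otimes f\in\mathcal C$ whenever $[v]\in P$ and $[f]\in Q$, the Segre embedding gives a morphism
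\[
\mathcal M^0\times P\times Q\to\mathbb P(V)\times\mathbb P(V^*),\qquad(T,[v],[f])\mapsto[T(v\otimes f)].
\]
Here $\mathcal M^0$ is the identity component of $\mathcal M$.

We now use the rigidity lemma~\cite[\S4]{Mu}: if $W$ and $Z$ are irreducible varieties, $Z$ is complete, and a morphism on $W\times Z$ is constant on one set $\{w\}\times Z$, then it is constant on all of them. Looking at $T=1$, we see that the first coordinate of our morphism is independent of $[f]$, and the second is independent of $[v]$.

Fix $T\in\mathcal M^0$, and choose a basis $f_1,\dots,f_n$ of $V^*$ with $[f_j]\in Q$. Since $P$ spans $V$, there are $A_j\in\mathrm{GL}(V)$ and $f_j'\in V^*$ such that
\[
T(v\otimes f_j)=A_jv\otimes f_j'\quad\forall v\in V.
\]
For $[v]\in P$, the line $[A_jv]$ does not depend on $j$. Thus $P$ consists of eigenlines of $A_1^{-1}A_j$. As $P$ is irreducible and spans $V$, this operator is scalar. Hence there are $U,U'\in\mathrm{GL}(V)$ with $TA=UAU'$ for all $A\in\End(V)$.

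We have $Tg=UgU^{-1}T(1)$ and $T(1)\in G$, so $U$ normalises $G$. The inner automorphisms have finite index among the algebraic automorphisms of $G$. Therefore $\mathcal B$ has finite index in $\mathcal M^0$, and hence in $\mathcal M$.
\end{proof}

\begin{theorem}\label{linear}
Let $G$ be a connected simple algebraic group of adjoint type over an algebraically closed field, and let $\varphi\colon\Gamma\to G$ be a weak Cayley table map with Zariski dense image. Then $\varphi$ is a homomorphism or an anti-homomorphism. In particular, every Zariski dense subgroup of $G$ is determined by its weak Cayley table and has trivial weak Cayley table group.
\end{theorem}

\begin{proof}
Put $Y=\varphi(\Gamma)$. We have $\tr(\varphi(e)g)=\tr(g)$ for all $g\in Y$. Since $Y$ spans $\End(V)$, it follows that $\varphi(e)=1$.

Let $a\in\Gamma$. By~\eqref{basic}, the formula $\lambda_a(\varphi(x))=\varphi(ax)$ defines a permutation of $Y$ such that
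\begin{equation}\label{conj}
\lambda_a(g)^{-1}\lambda_a(h)\sim g^{-1}h\quad\forall g,h\in Y.
\end{equation}
We linearise it by a trace argument which is standard in preserver theory (see~\cite{Mo}). Suppose that $\sum_i\tau_ih_i=0$, with $\tau_i\in k$ and $h_i\in Y$. Then~\eqref{conj} gives
\[
\tr\Bigl(\lambda_a(g)^{-1}\sum_i\tau_i\lambda_a(h_i)\Bigr)=0\quad\forall g\in Y.
\]
Since $Y=Y^{-1}$ spans $\End(V)$, we get $\sum_i\tau_i\lambda_a(h_i)=0$. Thus $\lambda_a$ extends uniquely to a linear bijection of $\End(V)$. By density and~\eqref{conj}, the extension preserves $G$ and satisfies~\eqref{det}. We obtain a homomorphism $\lambda\colon\Gamma\to\mathcal M$.

Let $\iota$ be the inversion of $G$, and put $\rho_b=\iota\lambda_b\iota$. Then $\rho_b(\varphi(x))=\varphi(xb^{-1})$. The morphisms $\lambda_a$ and $\rho_b$ therefore commute on $Y$, and hence on $G$.

By Lemma~\ref{index}, the subgroup $\Gamma_0=\lambda^{-1}(\mathcal B)$ has finite index in $\Gamma$. Since $G$ has trivial centre, there are homomorphisms $\alpha,\beta\colon\Gamma_0\to G$ with
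\[
\lambda_a(g)=\alpha(a)g\beta(a)^{-1},\qquad\rho_a(g)=\beta(a)g\alpha(a)^{-1}\quad\forall a\in\Gamma_0,\ \forall g\in G.
\]
The commutation of $\lambda_a$ and $\rho_b$ shows that $\alpha(\Gamma_0)$ and $\beta(\Gamma_0)$ centralise each other. So do their Zariski closures $G_1$ and $G_2$.

The set $Y$ is a finite union of sets $\lambda_a(\varphi(\Gamma_0))$, and $G$ is an irreducible variety. Hence $\varphi(\Gamma_0)$ is dense. It lies in the closed subgroup $G_1G_2$, because $\varphi(a)=\lambda_a(1)$. Thus $G=G_1G_2$, and both factors are normal. Since $G$ is simple and non-abelian, one factor is $G$ and the other is trivial.

If $G_1=G$, then each $\lambda_a$, with $a\in\Gamma$, commutes with a dense set of right translations, and so with all of them. Therefore
\[
\varphi(ax)=\lambda_a(\varphi(x))=\lambda_a(1)\varphi(x)=\varphi(a)\varphi(x)\quad\forall a,x\in\Gamma.
\]
If $G_2=G$, then each $\lambda_a$ commutes with all left translations, and $\varphi(ax)=\varphi(x)\varphi(a)$.
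\end{proof}

If $G$ is connected, semisimple and adjoint, we can apply Theorem~\ref{linear} to each simple factor. A weak Cayley table map with Zariski dense image is then a homomorphism on some of the factors and an anti-homomorphism on the others.

For finite simple groups, the place of Lemma~\ref{index} is taken by a known maximality theorem, which depends on the classification of finite simple groups. A related analysis of central Cayley graphs appears in~\cite{PV}.

\begin{theorem}
Let $G$ be a non-abelian finite simple group. Then $\mathcal W(G)$ is trivial.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the group of permutations $g\mapsto a\sigma(g)^{\pm1}$ of $G$, with $a\in G$ and $\sigma\in\operatorname{Aut}(G)$. Its socle is the group $G\times G$ of two-sided translations, and $\mathcal D$ is the normaliser of this socle in the symmetric group on $G$. By the diagonal case of the main theorem of~\cite{LPS}, $\mathcal D$ is a maximal subgroup of $\mathcal D\Alt(G)$.

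Declare $(g,h)$ and $(g',h')$ equivalent if $g^{-1}h\sim g'^{-1}h'$. Let $\mathcal K$ be the group of permutations of $G$ which preserve this equivalence relation on pairs. It contains $\mathcal D$, and it contains $\mathcal W(G)$ by~\eqref{basic}. It does not contain $\Alt(G)$. Indeed, take distinct conjugate elements $g,h$ and an element $h'\ne1$ outside their class. There is an even permutation which fixes $1$ and $g$ and sends $h$ to $h'$, and it does not belong to $\mathcal K$.

Maximality gives $\mathcal K\cap\mathcal D\Alt(G)=\mathcal D$, so $\mathcal D$ has index at most $2$ in $\mathcal K$. Thus $\mathcal K$ normalises $\mathcal D$ and its socle, whence $\mathcal K=\mathcal D$. Each element of $\mathcal W(G)$ fixes $1$, and is therefore an automorphism or an anti-automorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} \textbf{91} (1995), 1--30.

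\bibitem{Br} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics}, Vol.~I, Wiley, 1963, 133--175.

\bibitem{BF} E. Breuillard and K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, \emph{Ann. Inst. Fourier} \textbf{71} (2021), 317--391.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Co} R. Coulon, On the geometry of Burnside quotients of torsion free hyperbolic groups, \emph{Internat. J. Algebra Comput.} \textbf{24} (2014), 251--345.

\bibitem{CM} M. Culler and J. W. Morgan, Group actions on $\mathbb R$-trees, \emph{Proc. London Math. Soc.} \textbf{55} (1987), 571--604.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} \textbf{245} (2017), no.~1156.

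\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and Dynamics in Gromov Hyperbolic Metric Spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem{DGLM} T. Delzant, O. Guichard, F. Labourie and S. Mozes, Well displacing representations and orbit maps, arXiv:0704.3499.

\bibitem{DFHM} S. Douba, F. Fournier-Facio, S. Hughes and S. Machado, Quasihomomorphisms to real algebraic groups, arXiv:2601.22411.

\bibitem{FS} E. Formanek and D. Sibley, The group determinant determines the group, \emph{Proc. Amer. Math. Soc.} \textbf{112} (1991), 649--656.

\bibitem{FK} K. Fujiwara and M. Kapovich, On quasihomomorphisms with noncommutative targets, \emph{Geom. Funct. Anal.} \textbf{26} (2016), 478--519.

\bibitem{HJ} H.-J. Hoehnke and K. W. Johnson, The 1-, 2-, and 3-characters determine a group, \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 243--245.

\bibitem{Hu} S. P. Humphries, Weak Cayley table groups, \emph{J. Algebra} \textbf{216} (1999), 135--158.

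\bibitem{HN1} S. P. Humphries and L. Nguyen, Weak Cayley table groups II: alternating groups and finite Coxeter groups, \emph{Comm. Algebra} \textbf{43} (2015).

\bibitem{HN2} S. P. Humphries and L. Nguyen, Weak Cayley table groups III: $\mathrm{PSL}(2,q)$, \emph{Comm. Algebra} \textbf{45} (2017).

\bibitem{HP} S. P. Humphries and R. A. Paulsen, Weak Cayley table groups of some crystallographic groups, arXiv:1603.03702.

\bibitem{J} K. W. Johnson, \emph{Group Matrices, Group Determinants and Representation Theory}, Lecture Notes in Math. 2233, Springer, 2019.

\bibitem{JMS} K. W. Johnson, S. Mattarei and S. K. Sehgal, Weak Cayley tables, \emph{J. London Math. Soc.} \textbf{61} (2000), 395--411.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, \emph{J. Algebra} \textbf{111} (1987), 365--383.

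\bibitem{MO} A. Minasyan and D. Osin, Normal automorphisms of relatively hyperbolic groups, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 6079--6103.

\bibitem{Mo} L. Moln\'ar, \emph{Selected Preserver Problems on Algebraic Structures of Linear Operators and on Function Spaces}, Lecture Notes in Math. 1895, Springer, 2007.

\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{N} B. H. Neumann, Groups with finite classes of conjugate elements, \emph{Proc. London Math. Soc.} (3) \textbf{1} (1951), 178--187.

\bibitem{Os} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 851--888.

\bibitem{PV} I. Ponomarenko and A. Vasil'ev, Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time, \emph{J. Math. Sci.} \textbf{234} (2018), 219--236.

\bibitem{R} L. E. Renner, \emph{Linear Algebraic Monoids}, Encyclopaedia Math. Sci. 134, Springer, 2005.

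\bibitem{Sc} W. R. Scott, Half-homomorphisms of groups, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 1141--1144.

\end{thebibliography}

\end{document}
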